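\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\fopt}{\mathsf{fopt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Near-Optimal Profit for Arbitrary Convex Costs\\ in the Random-order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Requests arrive in random order. Serving one earns a value and consumes a vector of $d$ resources, and at the end we pay a convex function of the total consumption. Gupta, Mehta and Molinaro gave an $O(d)$-competitive algorithm for supermodular costs.

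We give an algorithm for \emph{every} non-decreasing convex cost. Its expected profit is $\opt-O(\sqrt{d\Delta\,\opt}+d\Delta)$, where $\Delta$ is the largest value of a request, and this loss is optimal up to a constant. The competitive ratio therefore tends to $1$ once $\opt\gg d\Delta$, however small the profit is compared with the revenue. A bound of the same form holds for Lipschitz convex costs that are not monotone, with consumption of either sign. Under a matroid constraint we obtain $(\frac14-\eps)\opt-O(d\Delta\log n/\eps)$. Our algorithms reproduce online the exact output distribution of an offline rule, which prices the resources according to a random production plan.
\end{abstract}

\section{Introduction}

A seller with $d$ resources faces $n$ requests, which arrive in uniformly random order. Request $e$ offers a value $v(e)$ and has a size $s(e)\in\R^d$. It must be served or turned away on arrival. The seller wants the served set $A$ to maximize the \emph{profit}
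\[
\pi(A):=\sum_{e\in A}v(e)-g\Big(\sum_{e\in A}s(e)\Big),
\]
where the production cost $g$ is convex and $g(0)=0$. In the constrained version, $A$ must also be independent in a matroid. We write $\opt$ for the best offline profit.

Blum et al.~\cite{BGMS} introduced such costs in the adversarial model; see also~\cite{HK,Azar}. In random order, Barman et al.~\cite{BUCM} obtained an $O(d)$-competitive algorithm for separable costs. Gupta, Mehta and Molinaro~\cite{GMM} extended this to \emph{supermodular} costs, whose gradients are monotone. Under a matroid they obtained the ratio $O(d^3\alpha)$, or $O(d^2\alpha)$ for separable costs, where $\alpha$ is the ratio for submodular matroid secretary. These ratios remain polynomial in $d$ now that $\alpha=O(1)$ is known~\cite{Singla}.

This leaves two questions. Must we lose a factor of $d$ when no single request matters much? And what can be done without supermodularity, which already fails for the Euclidean norm and for the peak load $\max_i z_i$?

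Without supermodularity, requests can be complements. Take $g(z)=\max(z_1,z_2)$. Let half the requests have size $(1,0)$ and half have size $(0,1)$, and give each the value $\frac12+\theta$ for a small $\theta>0$. Every request loses money on its own, yet $\opt=\theta n$. Serving an independent random half of the requests creates an imbalance of order $\sqrt n$, which can wipe out the whole profit. Regret bounds of order $\sqrt n$, such as those of Agrawal and Devanur~\cite{AD}, say nothing when $\theta\ll n^{-1/2}$. We need an algorithm whose loss scales with the profit itself.

\subsection{Our Results}

In the unconstrained problem we allow each request to be a finite \emph{menu} of options $(v,s)$, of which at most one is granted. This includes buyers with arbitrary valuations over bundles of $d$ goods. We treat three settings. In each, $\Delta$ bounds what one request can add to the profit.
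\begin{itemize}
\item \textbf{Monotone.} Sizes are non-negative, and $g:\R^d_+\to[0,\infty]$ is convex, closed and non-decreasing. Hard packing constraints are allowed. Here $\Delta$ is the largest value of an option.
\item \textbf{Supermodular.} In addition, $g$ is finite and differentiable, with $\nabla g(z)\le\nabla g(z')$ for $z\le z'$. Here $\Delta$ is the largest \emph{profit} obtainable from one request, served fractionally.
\item \textbf{Lipschitz.} Sizes have arbitrary signs, and $g:\R^d\to\R$ is convex and $L$-Lipschitz in some norm, with $L>0$. Here $\Delta$ is the largest $v+2L\|s\|$ over all options.
\end{itemize}

\begin{theorem}[Unconstrained \& Arbitrary Convex]\label{thm:main}
In each setting there is a random-order algorithm, which knows only $n$ and $g$, with expected profit at least
\[
\opt-O\big(\sqrt{d\Delta\,\opt}+d\Delta\big).
\]
The hidden constant is absolute.
\end{theorem}

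Thus one algorithm earns a $(1-\eps)$ fraction of $\opt$ whenever $\opt\ge Cd\Delta/\eps^2$, for all $\eps$ at once. To compare, the core analysis of~\cite{GMM} assumes a supermodular cost and $\Delta\le\opt/(\eta d)$ for a large $\eta$ (their Assumption~3.1), and earns an $\Omega(1/d)$ fraction. Under that assumption we earn a $1-O(\eta^{-1/2})$ fraction. To our knowledge, Theorem~\ref{thm:main} is also the first bound for general convex costs whose loss depends neither on $n$ nor on the total revenue.

Both terms of the loss are needed, even for separable costs.

\begin{theorem}[Lower Bound]\label{thm:lb}
There are constants $c,k_0>0$ with the following property. Let $d\ge1$, let $k\ge k_0$ be an integer, and let $g(z)=\sum_i(z_i-k)^+$. Every online algorithm has an instance with $\Delta\le1$ and $\opt\le dk$ on which its expected profit is at most $\opt-c\,d\sqrt k$.
\end{theorem}

For the constrained problem, each request has a single option, and the matroid is accessed through an independence oracle on the requests seen so far.

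\begin{theorem}[Constrained \& Arbitrary Convex]\label{thm:matroid}
In each setting and for each $\eps\in(0,\frac14)$, there is a random-order algorithm that serves an independent set and has expected profit at least
\[
(\tfrac14-\eps)\,\opt-O\big(d\Delta\log(n+1)/\eps\big).
\]
\end{theorem}

We do not know whether the logarithm is needed here, or whether $\frac14$ can be raised to $1/\mathrm e$. Our theorems are information-theoretic: we do not analyze running times.

The proofs separate the offline and online parts. Call an offline rule \emph{stable} if it is no more likely to serve $I+e$ on input $X+e$ than to serve $I$ on input $X$. A stable rule can be simulated online \emph{exactly}. The simulation reproduces the joint law of all the decisions, so it keeps whatever balance the rule strikes between resources.

The main new ingredient is a nearly optimal stable rule. It draws a production plan $z\in\R^d$ with density exponential in the profit that $z$ permits, and sells at the prices that clear the market at $z$. Deleting a served request and subtracting its size from $z$ leaves these prices unchanged. Since translations preserve volume, this gives stability.

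\subsection{Other Related Work}

Our simulation adapts the reversible updates, and the interleaving of sample and real requests, with which Singla~\cite{Singla} proved the matroid secretary conjecture. Abdi et al.~\cite{ABH} give the optimal ratio $\mathrm e$ for that problem, and their prophet algorithm selects a random half of a greedy basis, as we do in Section~\ref{sec:constr}. The simulation is also close to the simulate-then-replace schemes of Aminian, Niazadeh and Nuti~\cite{ANN}, which work with known activation probabilities.

Stability is a one-sided relative of joint differential privacy~\cite{KPRU}, and our rule uses the exponential mechanism~\cite{MT}. Jointly private convex programming was studied in~\cite{HHRW}. Huang and Zhu~\cite{HZ} gave a private packing algorithm that also runs in random order.

For choosing $k$ items, Kleinberg~\cite{Kleinberg} obtained the fraction $1-O(1/\sqrt k)$. Our doubling phases follow his work and~\cite{AWY}. Packing LPs admit the fraction $1-O(\sqrt{\log d/B})$ when every capacity is $B$ times the largest size~\cite{KRTV,GM,AD}. This is incomparable with Theorem~\ref{thm:main}, which assumes nothing about capacities. With no assumption at all, the ratio is $\Omega(d)$~\cite{NR}.

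For non-separable concave objectives, \cite{AD,BLM} give regret of order $\sqrt n$. When $\opt$ is of order $n\Delta$, their dependence on $d$ can be better than ours. Logarithmic regret is possible under regularity assumptions on an input distribution~\cite{MCTX}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} defines stable rules. Sections~\ref{sec:unconstr} and~\ref{sec:constr} construct them for the unconstrained and constrained problems. Section~\ref{sec:online} runs them online, and Section~\ref{sec:lb} proves the lower bound. The appendices contain standard facts, the supermodular case of one lemma, and the removal of a genericity assumption.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Problem Formulation.}
Each request $e$ in the universe $U$ has a finite menu $P_e\subset\R\times\R^d$ that contains the null option $0$. An \emph{allocation} of $X\subseteq U$ picks a point of $P_e$ for each $e\in X$, and \emph{serves} the requests whose option is not null. A \emph{fractional allocation} picks points of $\conv P_e$. A \emph{$q$-sample} of $X$ keeps each request independently with probability $q$.

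For $t\in(0,1]$, define the scaled cost $g_t(z):=t\,g(z/t)$. By convexity, $g_t\ge g_{t'}\ge g$ for $t\le t'$. Let $\pi_t$ be the profit under $g_t$, and let $\fopt_t(X)$ be its maximum over fractional allocations of $X$. We put $\fopt:=\fopt_1(U)\ge\opt$.

Each setting has a load space $\Z$, a price set $\Lambda$ and a gain bound $\delta(e)\ge0$:
\begin{center}
\begin{tabular}{llll}
\hline
Setting & $\Z$ & $\Lambda$ & $\delta(e)$\\ \hline
Monotone & $\R^d_+$ & $\R^d_+$ & $\max_{(v,s)\in P_e}v$\\
Supermodular & $\R^d_+$ & $\R^d_+$ & $\max_{(v,s)\in\conv P_e}\,(v-g(s))$\\
Lipschitz & $\R^d$ & $\{\lambda:\|\lambda\|_*\le2L\}$ & $\max_{(v,s)\in P_e}\,(v+2L\|s\|)$\\ \hline
\end{tabular}
\end{center}
Thus $\Delta=\max_e\delta(e)$. Replacing $g$ by $g_t$, or lowering values, preserves the setting and does not increase these maxima. We keep the original $\delta(e)$ as an upper bound throughout.

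Let $\varphi(w):=\inf_{\lambda\in\Lambda}\ip{\lambda,w}$. In the first two settings, $\varphi(w)$ is $0$ for $w\ge0$ and $-\infty$ otherwise. In the third it is $-2L\|w\|$. For all $y,z\in\Z$ and $(v,s)\in\conv P_e$ we have
\begin{align}
g_t(z+s)&\ge g_t(z)+v-\delta(e),\label{eq:gain}\\
g_t(y)&\le g_t(z)-\varphi(z-y).\label{eq:salvage}
\end{align}
Both follow from the definitions. In the supermodular setting, \eqref{eq:gain} uses the superadditivity $g(z+s)\ge g(z)+g(s)$, obtained by integrating the gradient. By \eqref{eq:gain}, dropping $e$ from a fractional allocation costs at most $\delta(e)$. Hence
\begin{equation}\label{eq:lip}
\fopt_t(X)\le\fopt_t(X+e)\le\fopt_t(X)+\delta(e).
\end{equation}

Following~\cite{GMM}, we call a price vector $\lambda$ a \emph{classifier}. Define
\[
h_e(\lambda):=\max_{(v,s)\in P_e}\big(v-\ip{\lambda,s}\big)\ge0,
\qquad H_X:=\sum_{e\in X}h_e .
\]
The maximizers are the \emph{best options} of $e$ at $\lambda$. For single-option requests we write $w_\lambda(e):=v(e)-\ip{\lambda,s(e)}$.

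\begin{assumption}\label{asm}
Requests carry distinct labels for breaking ties. Moreover:
\begin{enumerate}
\item[(a)] At every $\lambda\in\R^d$, at most $d$ requests have more than one best option.
\item[(b)] In the constrained problem, at every $\lambda\in\R^d$ at most $2d$ requests are \emph{tied}. This means that their weight $w_\lambda$ equals zero or equals the weight of another request.
\item[(c)] When $\Z=\R^d_+$, the cost is finite on a box $[0,r]^d$ with $r>0$, and grows at least linearly at infinity.
\end{enumerate}
\end{assumption}
Appendix~\ref{app:loose} enforces this assumption at an additive loss of $\Delta$.

\subsection{Stable Rules}

A \emph{rule} assigns to each set $X$ a distribution $Q_X$ over allocations of $X$, using only the requests in $X$. A \emph{filter} likewise assigns a distribution $F_X$ over subsets of $X$. If $\alpha$ is an allocation of $X$ and $e\notin X$, then $\alpha+p$ extends $\alpha$ by giving $e$ the option $p$.

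\begin{definition}[Stability]
A rule is \emph{$C$-stable} if for all $X$, $e\notin X$ and $\alpha$,
\[
\sum_{p\in P_e\setminus\{0\}}Q_{X+e}(\alpha+p)\le C\,Q_X(\alpha).
\]
A filter is \emph{$C$-stable} if $F_{X+e}(Y+e)\le C\,F_X(Y)$ for all $Y\subseteq X$ and $e\notin X$. \emph{Stable} means $1$-stable.
\end{definition}

Nothing is required of outcomes in which $e$ is not served. Taking a $q$-sample is a $q$-stable filter.

\begin{lemma}[Combining Rules]\label{lem:combine}
\leavevmode
\begin{enumerate}
\item[(a)] A $C_1$-stable filter followed by a $C_2$-stable rule is a $C_1C_2$-stable rule.
\item[(b)] Suppose that for each $D>0$ we have a stable rule for requests with $\delta(e)\le D$. Then the following rule is stable. Set aside the \emph{top} request $f$, the one with the largest $\delta(f)$. Apply the rule for $D=\delta(f)$ to the others. Serve nobody if the input is empty or $D=0$.
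\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a served request must pass the filter. If $Q$ is the second rule, the sum to be bounded is
\[
\sum_{Y\subseteq X}F_{X+e}(Y+e)\sum_{p\ne0}Q_{Y+e}(\alpha+p)\le C_1C_2\sum_{Y\subseteq X}F_X(Y)\,Q_Y(\alpha).
\]
Here $Q_Y(\alpha)=0$ if $\alpha$ serves a request outside $Y$.

For (b), the top request of $X+e$ is never served. If $e$ is not the top request, then $X$ and $X+e$ have the same $f$ and $D$, and we use the stability of the rule for $D$.
\end{proof}

\section{The Offline Unconstrained Problem}\label{sec:unconstr}

Fix $t,\eps\in(0,1]$ and $D>0$, and consider requests with $\delta(e)\le D$. Put $\eta:=\eps/D$. For a \emph{production plan} $z$, define
\begin{equation}\label{eq:W}
W_X(z):=\inf_{\lambda\in\Lambda}\big(H_X(\lambda)+\ip{\lambda,z}\big),
\qquad V_X(z):=W_X(z)-g_t(z).
\end{equation}
In the monotone setting, $W_X(z)$ is the largest fractional value that fits within capacity $z$. In every setting, $W_X$ is concave, finite on $\Z$, and $-\infty$ outside $\Z$.

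Call $z$ \emph{regular for $X$} if the infimum is attained at exactly one point, denoted $\lambda_X(z)$. Almost every $z\in\Z$ is regular. Indeed, the infimum is attained for $z$ in the interior of $\Z$, every minimizer is a supergradient of $W_X$, and $W_X$ is differentiable almost everywhere.

The integral $Z_X:=\int_\Z\exp(\eta V_X(z))\,dz$ is positive and finite. When $\Z=\R^d_+$, this follows from $0\le W_X\le H_X(0)$ and Assumption~\ref{asm}(c). In the Lipschitz setting, $V_X$ is finite and $V_X(z)\le\max_\Lambda H_X-L\|z\|$.

\medskip\noindent\textbf{The rule $\mathsf{Price}(t,\eps,D)$.}
Draw $z\in\Z$ with density $\exp(\eta V_X(z))/Z_X$. Give each request its best option at $\lambda_X(z)$ if that option is unique, and the null option otherwise.

\begin{theorem}\label{thm:price}
The rule $\mathsf{Price}(t,\eps,D)$ is $\exp(\eps)$-stable. On every input $X$ it satisfies $\E\,\pi_t\ge\fopt_t(X)-2dD/\eps$.
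\end{theorem}

\begin{proof}
We prove three lemmas.

\begin{lemma}[Translation]\label{lem:translate}
Let $z$ be regular for $X+e$, and let $e$ have the unique best option $(v,s)$ at $\lambda:=\lambda_{X+e}(z)$. Then $z-s$ is regular for $X$, with
\[
\lambda_X(z-s)=\lambda\qquad\text{and}\qquad W_{X+e}(z)=W_X(z-s)+v.
\]
\end{lemma}
\begin{proof}
The menu is finite, so $h_e(\lambda')=v-\ip{\lambda',s}$ for all $\lambda'$ near $\lambda$. For these $\lambda'$,
\[
H_{X+e}(\lambda')+\ip{\lambda',z}=v+H_X(\lambda')+\ip{\lambda',z-s}.
\]
So $\lambda$ is a strict local minimizer over $\Lambda$ of the right side. That function is convex, so $\lambda$ is its unique global minimizer.
\end{proof}

\begin{lemma}
The rule is $\exp(\eps)$-stable.
\end{lemma}
\begin{proof}
Fix $X$, $e$ and $\alpha$. For a non-null option $p=(v_p,s_p)$ of $e$, let $E_p$ be the set of plans, regular for $X+e$, at which the rule outputs $\alpha+p$. Let $E$ be the set of plans, regular for $X$, at which it outputs $\alpha$.

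By Lemma~\ref{lem:translate}, $E_p-s_p\subseteq E$. These translates are disjoint, because at $z'\in E_p-s_p$ the option $p$ is the unique best option of $e$ at $\lambda_X(z')$. For such $z'$, Lemma~\ref{lem:translate} and \eqref{eq:gain} give
\[
V_{X+e}(z'+s_p)=W_X(z')+v_p-g_t(z'+s_p)\le V_X(z')+D.
\]
Also $Z_{X+e}\ge Z_X$, because $h_e\ge0$. Therefore
\[
\sum_{p\ne0}Q_{X+e}(\alpha+p)
=\sum_{p\ne0}\int_{E_p-s_p}\frac{\exp(\eta V_{X+e}(z'+s_p))}{Z_{X+e}}\,dz'
\le\exp(\eps)\int_E\frac{\exp(\eta V_X(z'))}{Z_X}\,dz'.
\]
The last integral is $Q_X(\alpha)$.
\end{proof}

\begin{lemma}\label{lem:round}
At a regular plan $z$, the output has $\pi_t\ge V_X(z)-dD$.
\end{lemma}
\begin{proof}
Let $\lambda=\lambda_X(z)$. By optimality, the function minimized in \eqref{eq:W} has a subgradient $\xi$ at $\lambda$ with $\ip{\xi,\lambda'-\lambda}\ge0$ for all $\lambda'\in\Lambda$. It has the form $\xi=z-y$ with $y=\sum_e s_e$, where each $(v_e,s_e)$ is a convex combination of best options of $e$. Hence $\varphi(z-y)=\ip{\lambda,z-y}$, and
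\[
W_X(z)=\sum_e v_e+\varphi(z-y).
\]
By \eqref{eq:salvage}, this fractional allocation has profit $\sum_ev_e-g_t(y)\ge V_X(z)$. The output is obtained from it by dropping the requests with several best options. There are at most $d$ of them, and each costs at most $D$.
\end{proof}

Finally, take any fractional allocation, with total value $v$ and total size $y$. Then $H_X(\lambda)\ge v-\ip{\lambda,y}$ for all $\lambda$, so $W_X(y)\ge v$. Thus $\sup V_X\ge\fopt_t(X)$. Since $V_X$ is concave, Fact~\ref{fact:logconcave} gives $\E\,V_X(z)\ge\fopt_t(X)-d/\eta$. Together with Lemma~\ref{lem:round}, this proves Theorem~\ref{thm:price}.
\end{proof}

\subsection{The Value of a Sample}

Online, the rule will see only a sample. Restricting an optimal solution to the sample may unbalance it, so we argue in the dual. The proof follows the principle that stability implies generalization~\cite{BE}.

\begin{lemma}[Sampling]\label{lem:sample}
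Let $\delta(e)\le D$ on $X$, let $t,q,\eps\in(0,1]$, and let $Y$ be a $q$-sample of $X$. Put $u:=q\exp(-\eps)$. Then
\begin{enumerate}
\item[(a)] $\E\,\fopt_{tu}(Y)\ge u\,\fopt_t(X)-2dD/\eps$;
\item[(b)] $\E\,\fopt_{tq}(Y)\le q\,\fopt_t(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(g_t)_u=g_{tu}$, we may assume $t=1$. For (b), give each request its expected option in an optimal fractional allocation of $Y$, conditioned on its being in $Y$. This is a fractional allocation of $X$. By Jensen's inequality its profit is at least $\E\,\fopt_q(Y)/q$.

We prove (a), with $dD/\eps$ in place of $2dD/\eps$, in the monotone and Lipschitz settings. Appendix~\ref{app:proofs} deduces the supermodular case. In these two settings $0\le h_e\le D$ on $\Lambda$. By Fact~\ref{fact:dual},
\[
\fopt_u(Y)=\inf_{\lambda\in\Lambda}G_Y(\lambda),\qquad\text{where } G_Y:=H_Y+u\,g^\star .
\]
Fix $\gamma>0$. For each subset $Y\subseteq X$, choose a point within $\gamma$ of this infimum. Let $\Lambda'$ be the convex hull of these finitely many points. The function $g^\star$ is bounded on $\Lambda'$.

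Let $\mu_Y$ be the law on $\Lambda'$ with density proportional to $\exp(-\eps G_Y/D)$, with respect to Lebesgue measure on its affine hull. Draw $Y$, and then draw $\lambda\sim\mu_Y$. Fact~\ref{fact:logconcave} gives
\[
\E\,G_Y(\lambda)\le\E\,\fopt_u(Y)+\gamma+dD/\eps .
\]
Adding $e$ multiplies the unnormalized density by a factor in $[\exp(-\eps),1]$. So $\mu_{Y+e}\ge\exp(-\eps)\mu_Y$. Consequently, the law of $\lambda$ conditioned on $e\in Y$ is at least $\exp(-\eps)$ times its unconditioned law. As $h_e\ge0$, we get $\E[\mathbf 1_{e\in Y}\,h_e(\lambda)]\ge u\,\E\,h_e(\lambda)$. Summing over $e$,
\[
\E\,G_Y(\lambda)\ge u\,\E\big[H_X(\lambda)+g^\star(\lambda)\big]\ge u\,\fopt_1(X).
\]
Now let $\gamma\to0$.
\end{proof}

\subsection{The Offline Algorithm: Choosing the Parameters}

The best $\eps$ depends on the unknown optimum. We choose it from a noisy estimate, in a way that preserves stability. Fix an integer $j\ge1$ and put $a:=2^{-j}$.

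\medskip\noindent\textbf{The rule $\mathsf{Phase}_j$ on input $X$.}
\begin{enumerate}
\item Set aside the top request and define $D$ as in Lemma~\ref{lem:combine}(b). Let $X'$ be the other requests, and let $k:=\fopt_a(X')/D$.
\item Draw $K\in[k+d,\infty)$ with density $\rho_k(K)$ proportional to $\exp\big(-(K-k-d)/\sqrt K\big)$.
\item If $K<4dj^2$, serve nobody. Otherwise put $\eps:=\sqrt{d/K}$, and run $\mathsf{Price}(a\exp(-3\eps),\eps,D)$ on an $\exp(-2\eps)$-sample of $X'$.
\end{enumerate}

\begin{theorem}\label{thm:phase}
The rule $\mathsf{Phase}_j$ is stable. On a $2^{-j}$-sample of $U$, it satisfies
\[
\E\,\pi_a\ge2^{-j}\fopt-O\big(j\,2^{-j/2}\sqrt{d\Delta\,\fopt}+2^{-j}d\Delta\big).
\]
\end{theorem}

\begin{proof}
The normalizing constant of $\rho_k$ is $\int_0^\infty\exp(-x/\sqrt{k+d+x})\,dx$. It is at least $1$, and it increases with $k$.

\emph{Stability.} By Lemma~\ref{lem:combine}(b) we may fix $D$. Adding a request changes $k$ to some $k'\in[k,k+1]$, by \eqref{eq:lip}. Hence
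\[
\rho_{k'}(K)\le\exp(1/\sqrt K)\,\rho_k(K)\le\exp\big(\sqrt{d/K}\big)\,\rho_k(K).
\]
For fixed $K$, Step~3 is $\exp(-\sqrt{d/K})$-stable, by Theorem~\ref{thm:price} and Lemma~\ref{lem:combine}(a). The two factors cancel. Integrating over $K$ proves stability.

\emph{Profit on a fixed input.} We bound the expected shortfall from $kD=\fopt_a(X')$. If $K<4dj^2$, then $k<4dj^2$, and the shortfall is $kD\le2jD\sqrt{dk}$. Otherwise, Theorem~\ref{thm:price} and Lemma~\ref{lem:sample}(a) give
\[
\E[\pi_a\mid K]\ge\exp(-3\eps)\,kD-4dD/\eps\ge kD-7D\sqrt{dK},
\]
where we used $k\le K$. There are now two cases.
\begin{itemize}
\item If $K\le2(k+d)$, then $K\ge4d$ implies $K\le4k$. The shortfall is at most $14D\sqrt{dk}$.
\item If $K>2(k+d)$, then $\rho_k(K)\le\exp(-\sqrt K/2)$. These values of $K$ contribute at most $7D\sqrt d\int_{4j^2}^\infty\sqrt K\exp(-\sqrt K/2)\,dK=O(2^{-j}dD)$.
\end{itemize}
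Write $M:=\fopt_a(X)$. Setting aside the top request costs at most $\min(\Delta,M)\le\sqrt{\Delta M}$. Altogether,
\begin{equation}\label{eq:phase}
\E[\pi_a\mid X]\ge M-O\big(j\sqrt{d\Delta M}+2^{-j}d\Delta\big).
\end{equation}
This also holds if $X$ is empty or $D=0$, since then $M=0$.

\emph{Averaging over $X$.} Lemma~\ref{lem:sample}(b) gives $\E\sqrt M\le\sqrt{a\,\fopt}$. We also have
\[
\E\,M\ge a\,\fopt-3\sqrt{d\Delta\,a\,\fopt}.
\]
This is trivial if $a\,\fopt\le d\Delta$. Otherwise it follows from Lemma~\ref{lem:sample}(a) with $\eps=\sqrt{d\Delta/(a\,\fopt)}$. Substituting both bounds in \eqref{eq:phase} finishes the proof.
\end{proof}

\section{The Offline Constrained Case}\label{sec:constr}

We now build a stable filter whose output is independent in the matroid and still has a large \emph{unconstrained} optimum. The rule $\mathsf{Price}$ then selects within that output.

Fix $t,\eps\in(0,1]$ and $D>0$, and let $X$ be a set of requests with $\delta(e)\le D$. Consider the linear equations in $\lambda\in\R^d$
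\[
w_\lambda(e)=w_\lambda(f)\quad(e\ne f\in X),\qquad
w_\lambda(e)=0\quad(e\in X),\qquad
\lambda_i=0\quad(i\in[d]).
\]
A \emph{candidate} is a set $T$ of $d$ of these equations with a unique solution $\lambda_T$. The coordinate equations always form one. With $N=\binom{n+1}2$, there are at most $\binom{N+d}{d}\le(n+1)^{2d}$ candidates.

Let $B_T(X)$ be the greedy independent set for the weights $w_{\lambda_T}$. Greedy scans the requests of $X$ that have positive weight and are not named in $T$. Define the score $\sigma_T(X):=\fopt_t(B_T(X))$.

\medskip\noindent\textbf{The filter $\mathsf{Greedy}(t,\eps,D)$.}
Draw a candidate $T$ with probability proportional to $\exp(\eps\sigma_T(X)/D)$. Output a $\frac12$-sample of $B_T(X)$.

\begin{lemma}\label{lem:gstable}
This filter is $\exp(2\eps)$-stable.
\end{lemma}

\begin{proof}
Let $T$ be a candidate for $X$, and put $B=B_T(X)$. Inserting $e$ into the scan cannot bring an old request into the greedy set, and it cannot lower the rank. So $B_T(X+e)$ is $B$, $B+e$, or $B-f+e$ for some $f$. By \eqref{eq:lip}, $|\sigma_T(X+e)-\sigma_T(X)|\le D$.

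Every candidate for $X$ is a candidate for $X+e$, so the normalizing sum shrinks by a factor of at most $\exp(\eps)$. Hence the probability of drawing $T$ grows by a factor of at most $\exp(2\eps)$.

Suppose the filter draws $T$ on input $X+e$ and outputs $Y+e$. Then $T$ does not name $e$, so it is a candidate for $X$. Moreover, $Y\subseteq B_T(X)$ and $|B_T(X+e)|\ge|B_T(X)|$. Given $T$, the output $Y+e$ on $X+e$ is therefore no more likely than the output $Y$ on $X$. Sum over $T$.
\end{proof}

\begin{lemma}\label{lem:candidate}
For every independent set $I\subseteq X$, some candidate has $\sigma_T(X)\ge\fopt_t(I)-2dD$.
\end{lemma}

\begin{proof}
An optimal fractional allocation of $I$ is a point of the matroid polytope of $X$. Among the points of this polytope with the same total size, let $x$ have the largest total value. Then $\pi_t(x)\ge\fopt_t(I)$. By LP duality, $x$ maximizes the weight $w_{\lambda^*}$ over the whole polytope, for some $\lambda^*\in\R^d$.

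Consider the vectors $\lambda$ that lie in a fixed closed orthant containing $\lambda^*$, and that satisfy every weak inequality that holds at $\lambda^*$ among the weights and the number $0$. They form a non-empty polyhedron with no line. It has a vertex, which is $\lambda_T$ for some candidate $T$.

We claim that every $e$ with $x_e>0$ that is not tied at $\lambda_T$ lies in $B_T(X)$. Such an $e$ belongs to an independent set of maximum $w_{\lambda^*}$-weight. So $w_{\lambda^*}(e)\ge0$. Also, $e$ is not spanned by the requests that are strictly heavier at $\lambda^*$, since otherwise one of them could replace $e$.

As $e$ is not tied, it is not named in $T$, and $w_{\lambda_T}(e)>0$. Every request scanned before $e$ is strictly heavier at $\lambda_T$, and hence at $\lambda^*$. So greedy selects $e$, which proves the claim.

Dropping the at most $2d$ tied requests from $x$ now leaves a fractional allocation of $B_T(X)$, at a cost of at most $2dD$.
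\end{proof}

\begin{theorem}[Offline Constrained Rule]\label{thm:constr}
For each $\eps\in(0,1]$, there is a stable rule that serves only independent sets and that, on a $\frac12$-sample of $U$, satisfies
\[
\E\,\pi\ge\tfrac14\exp(-5\eps)\,\opt-O\big(d\Delta\log(n+1)/\eps\big).
\]
\end{theorem}

\begin{proof}
Put $t:=\frac12\exp(-4\eps)$ and $t':=\frac14\exp(-5\eps)$. Set aside the top request and define $D$ as in Lemma~\ref{lem:combine}(b). Take an $\exp(-3\eps)$-sample $X$ of the others. Apply $\mathsf{Greedy}(t,\eps,D)$ to $X$, and apply $\mathsf{Price}(t',\eps,D)$ to its output $Y$. The three stability factors multiply to $1$, so the rule is stable. It serves a subset of an independent set.

Let $O$ be an optimal independent set. The set $X$ is a $\frac12\exp(-3\eps)$-sample of $U$ with at most one request removed. We use in turn Lemma~\ref{lem:sample}(a) with \eqref{eq:lip}, then Lemma~\ref{lem:candidate} with Fact~\ref{fact:finite}, then Lemma~\ref{lem:sample}(a) again, and finally Theorem~\ref{thm:price}:
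\begin{align*}
\E\,\fopt_t(X\cap O)&\ge t\,\opt-2d\Delta/\eps-\Delta,\\
\E\,\sigma_T(X)&\ge\E\,\fopt_t(X\cap O)-2d\Delta-2d\Delta\ln(n+1)/\eps,\\
\E\,\fopt_{t'}(Y)&\ge\tfrac12\exp(-\eps)\,\E\,\sigma_T(X)-2d\Delta/\eps,\\
\E\,\pi\ge\E\,\pi_{t'}&\ge\E\,\fopt_{t'}(Y)-2d\Delta/\eps .
\end{align*}
(When the input is empty or $D=0$, take $X$ and $Y$ empty and the score zero.) Chaining these inequalities gives the bound.
\end{proof}

\section{The Online Algorithm}\label{sec:online}

Draw $n$ independent uniform numbers in $[0,1]$ and assign them to the arrivals in increasing order. The requests then have independent uniform arrival times $\tau_e$.

Fix a stable rule $Q$ and a number $a\le\frac12$. Call $e$ a \emph{sample} request if $\tau_e\le a$, and a \emph{real} request if $a<\tau_e\le2a$. Its \emph{virtual time} is $\tau_e$ in the first case and $\tau_e-a$ in the second. We start from an imaginary allocation to the sample requests and gradually replace it by an actual allocation to the real ones.

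\medskip\noindent\textbf{Algorithm $\mathsf{Simulate}(Q,a)$.}
At time $a$, let $X$ be the set of sample requests and draw $\alpha\sim Q_X$. Process each sample and real request $e$ once, in order of virtual time, as follows.
\begin{enumerate}
\item If $e\in X$ and $\alpha$ serves $e$, delete $e$ from $X$ and from $\alpha$.
\item If $e\in X$ and $\alpha$ does not serve $e$, do nothing.
\item If $e\notin X$, choose each non-null $p\in P_e$ with probability $Q_{X+e}(\alpha+p)/Q_X(\alpha)$. If $p$ is chosen, grant it to $e$ and move to the state $(X+e,\alpha+p)$. With the remaining probability, reject $e$ and keep the state.
\end{enumerate}

Stability says exactly that the probabilities in Step~3 sum to at most $1$. A request changes its membership in $X$ only when it is processed, so Step~3 applies precisely to the real requests. They are processed in their order of arrival, and the state involves only requests already seen. Hence the algorithm is online.

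\subsection{Analysis}

\begin{lemma}[Exact Simulation]\label{lem:sim}
The allocation granted by $\mathsf{Simulate}(Q,a)$ has the same law as the output of $Q$ on an $a$-sample of $U$.
\end{lemma}

\begin{proof}
Condition on the set $N$ of requests with $\tau_e\le2a$ and on their virtual times. The sample requests are still a uniformly random subset of $N$. So the initial state has law
\[
\nu(X,\alpha)=2^{-|N|}\,Q_X(\alpha).
\]
Processing $e$ is a Markov transition on states. Its only non-trivial moves are between $(X,\alpha)$ and $(X+e,\alpha+p)$ with $p\ne0$. Under $\nu$, the probability flow in each direction is $2^{-|N|}Q_{X+e}(\alpha+p)$. If $Q_X(\alpha)=0$, both flows vanish by stability. Thus each transition preserves $\nu$.

The processing order is fixed by the conditioning, so the final state has law $\nu$. Removing the conditioning, the final $X$ is an $a$-sample of $U$, and $\alpha\sim Q_X$.

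Every sample request served by the initial allocation has been deleted. The other sample requests still have the null option. Every real request that was granted an option still has it. So the non-null part of the final $\alpha$ is exactly what the algorithm granted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J:=\lceil\log_2n\rceil$. Run $\mathsf{Simulate}(\mathsf{Phase}_j,2^{-j})$ for $j=1,\dots,J$, and reject all other requests. Run $j$ serves only requests arriving in $(2^{-j},2^{-j+1}]$, so the runs do not conflict. Each run uses all earlier requests as its sample, whether or not they were served.

Let $y_j$ be the total size granted in run $j$. Since $\sum_j2^{-j}\le1$ and $g(0)=0$, convexity gives
\[
g\Big(\sum_jy_j\Big)\le\sum_jg_{2^{-j}}(y_j).
\]
The true profit is therefore at least the sum of the scaled profits of the runs. By Lemma~\ref{lem:sim} and Theorem~\ref{thm:phase}, its expectation is at least
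\[
(1-2^{-J})\,\fopt-O\big(\sqrt{d\Delta\,\fopt}+d\Delta\big).
\]
By \eqref{eq:lip}, $2^{-J}\fopt\le\fopt/n\le\Delta$. This proves the bound with $\fopt$ in place of $\opt$.

For each $\eps\in(0,1]$, the AM--GM inequality shows that this bound is at least $(1-\eps)\opt-O(d\Delta/\eps)$. Take $\eps=\min(1,\sqrt{d\Delta/\opt})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Run $\mathsf{Simulate}(Q,\frac12)$ with the rule of Theorem~\ref{thm:constr}, using the parameter $\eps/2$. By Lemma~\ref{lem:sim}, the served set is independent with probability one and has the required expected profit.
\end{proof}

\section{Additive versus Multiplicative Guarantees}\label{sec:lb}

Without supermodularity, no purely multiplicative guarantee exists. Let $n=2$ and $g(z)=\max(z_1,z_2)$. Consider two requests of value $\frac23$, with sizes $(1,0)$ and $(0,1)$. If either one is paired with a request of zero value and size, then $\opt=0$, and serving it loses money. So an algorithm with a multiplicative guarantee never serves either one as the first arrival. On the instance containing both, it earns at most $0$, while $\opt=\frac13$.

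We now show that our additive loss has the right order. The instance consists of $d$ independent multiple-choice secretary problems. The $\sqrt k$ barrier for one such problem is known~\cite{Kleinberg,AG}, and we include a direct proof.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\ell:=\lceil\sqrt k\rceil$. For each resource $i$, create $\ell$ \emph{low} requests of value $\frac12$, and $2k$ \emph{coin} requests with independent uniform values in $\{0,1\}$. Each uses one unit of resource $i$ and nothing else. Profit and regret split over the resources, so fix one resource. Its optimum is at most $k$.

Let $N$ be the number of its coin requests of value $1$, and let $A$ be the number of its low requests that the algorithm serves.
\begin{itemize}
\item If $N\ge k$, the optimum is $k$, and the algorithm earns at most $k-A/2$.
\item If $N\le k-\ell$, the optimum is $N+\ell/2$, and the algorithm earns at most $N+A/2$.
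\end{itemize}
In all other cases the regret is non-negative. So the regret is at least half the number of \emph{mistakes}. A mistake is a low request that is served although $N\ge k$, or rejected although $N\le k-\ell$.

Fix a low request $e$. With probability at least $\frac12$, at most $k$ coin requests of its resource precede it. Given such an order, Chebyshev's inequality shows that their total value is within $\sqrt k$ of its mean with probability at least $\frac34$.

Suppose both events hold. Condition on the order, the values seen up to $e$, and the algorithm's randomness. This fixes the decision on $e$, and leaves at least $k$ fair coins unseen. If their sum exceeds its mean by $\sqrt k$, then $N\ge k$. If it falls short by $3\sqrt k$, then $N\le k-\ell$. By the central limit theorem, each of these events has probability at least an absolute constant $c_0>0$ once $k\ge k_0$.

So $e$ is a mistake with probability at least $3c_0/8$, and the total expected regret is at least $3c_0d\ell/16$. Some fixed choice of the coin values has at least this regret.
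\end{proof}

\appendix

\section{Facts about Convex Functions and Useful Inequalities}

The first fact is standard; see~\cite{KV} for linear $f$.

\begin{fact}\label{fact:logconcave}
Let $f$ be finite and concave on a convex set $S\subseteq\R^m$, with $0<\int_S\exp(f)<\infty$. If $z$ has density proportional to $\exp(f)$ on $S$, then $\E f(z)\ge\sup f-m$.
\end{fact}
\begin{proof}
Fix $y\in S$ and $\theta\in(0,1)$. Restricting the integral to $(1-\theta)y+\theta S$ and using concavity gives
\[
\int_S\exp(f)\ge\theta^m\exp\big((1-\theta)f(y)\big)\int_S\exp(\theta f).
\]
Equivalently, $\E\exp\big((1-\theta)(f(y)-f(z))\big)\le\theta^{-m}$. Jensen's inequality yields $f(y)-\E f(z)\le m\ln(1/\theta)/(1-\theta)$. Let $\theta\to1$.
\end{proof}

\begin{fact}\label{fact:finite}
If $T$ is drawn from $m$ candidates with probability proportional to $\exp(f(T))$, then $\E f(T)\ge\max f-\ln m$.
\end{fact}
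\begin{proof}
$\E f(T)$ equals $\ln\sum_T\exp(f(T))$ minus the entropy of $T$.
\end{proof}

\begin{fact}\label{fact:dual}
Let $g^\star(\lambda):=\sup_{z\in\Z}(\ip{\lambda,z}-g(z))\ge0$. Then
\[
\fopt_t(X)=\inf_{\lambda\in\Lambda}\big(H_X(\lambda)+t\,g^\star(\lambda)\big).
\]
\end{fact}
\begin{proof}
By the Fenchel--Moreau theorem, $g_t(z)=\sup_\lambda(\ip{\lambda,z}-t\,g^\star(\lambda))$ on $\Z$. The supremum may be restricted to $\Lambda$. In the Lipschitz setting, $g^\star$ is infinite outside $\Lambda$. For monotone $g$, replacing the negative coordinates of $\lambda$ by zero does not change $g^\star(\lambda)$.

Thus $\fopt_t(X)$ is the max--min of $v-\ip{\lambda,y}+t\,g^\star(\lambda)$, where $(v,y)$ is the total of a fractional allocation and $\lambda\in\Lambda\cap\operatorname{dom}g^\star$. This expression is affine in $(v,y)$, which ranges over a compact convex set. It is convex and lower semicontinuous in $\lambda$. Sion's minimax theorem lets us exchange the two optimizations.
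\end{proof}

\section{Missing Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:sample}(a) for Supermodular Costs}

As before, assume $t=1$. Let $(v_e,s_e)_{e\in X}$ be an optimal fractional allocation. We set aside the largest request in each coordinate, a device used in~\cite{BUCM,GMM} to count exceptional items. This gives a set $T$ of at most $d$ requests such that $s_e\le z^0:=\sum_{f\in T}s_f$ for every $e$.

Put $\lambda^0:=\nabla g(z^0)$. Define an instance on $X\setminus T$ with the single options $(\hat v_e,s_e)$ and the cost $\hat g$, where
\[
\hat v_e:=v_e-\ip{\lambda^0,s_e},\qquad
\hat g(z):=g(z^0+z)-g(z^0)-\ip{\lambda^0,z}.
\]
Since $\nabla g$ is monotone, $\hat g$ is non-decreasing. Also $g(s_e)\le\ip{\nabla g(s_e),s_e}\le\ip{\lambda^0,s_e}$, so $\hat v_e\le v_e-g(s_e)\le D$. The new instance is therefore in the monotone setting with gain bound $D$.

Serving all of its requests earns
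\[
\fopt_1(X)-\Big(\sum_{f\in T}v_f-g(z^0)\Big)\ge\fopt_1(X)-dD,
\]
by superadditivity. Superadditivity also gives $g(z)\le\hat g(z)+\ip{\lambda^0,z}$, and this inequality is preserved by scaling. So every fractional allocation of the new instance earns at least as much in the original one, under any scaling of the costs.

The monotone case of the lemma did not use Assumption~\ref{asm}, so it applies to the new instance. It yields
\[
\E\,\fopt_u(Y)\ge u\big(\fopt_1(X)-dD\big)-dD/\eps\ge u\,\fopt_1(X)-2dD/\eps .\qquad\qed
\]

\section{Other Loose Ends}\label{app:loose}

\subsection{Degenerate Costs}

Let $\Z=\R^d_+$, and consider $g$ on the $i$th axis. If it is infinite at every positive point, discard all options that use resource $i$ and delete that coordinate. If it is identically zero, then convexity, closedness and monotonicity imply that $g$ does not depend on $z_i$, and we delete the coordinate. If no coordinate remains, add an unused resource with linear cost.

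Now $g$ is finite near the origin on every axis and grows at least linearly along every axis. Convexity and monotonicity give Assumption~\ref{asm}(c).

\subsection{General Position}

We use the usual random perturbation, as in~\cite{AWY,GMM}. A request with $\delta(e)=0$ keeps only its null option, and is ignored in the constrained problem. This loses nothing, by \eqref{eq:gain}. For every other request, subtract an independent uniform number in $[0,\delta(e)/n]$ from the value of each non-null option. Also give each request an independent uniform label.

All of this can be done on arrival, and we condition on the outcome. The optimum falls by at most $\Delta$, and the true profit of any allocation is at least its perturbed profit.

A violation of Assumption~\ref{asm}(a) gives $d+1$ equations of the form $\ip{\lambda,s-s'}=v-v'$, coming from distinct requests. A violation of (b) gives $d+1$ such equations that form a forest on the requests and an extra vertex of weight zero. This is because a tie class with $m\ge2$ vertices contributes $m-1\ge m/2$ edges.

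In both cases, the right sides have a joint density on $\R^{d+1}$, while the left sides range over a fixed subspace of dimension at most $d$. There are finitely many such systems, so with probability one none has a solution.

\end{document}
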